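\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\kn}{\mathrm{kn}}
\newcommand{\un}{\mathrm{un}}

\title{Minimax Conditional Density Estimation with Known and\\ Unknown Covariate Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether knowing the distribution of the covariates can improve the minimax rate of conditional density estimation under the weighted $L_1$ loss, for an arbitrary well-specified class. We first show that it can: for some classes of unbounded densities, not knowing this distribution nearly halves the exponent of the rate. Our main result is that no class of uniformly bounded densities behaves in this way. For every such class, an estimator that knows nothing about the covariate distribution has the same minimax exponent as an oracle that knows it exactly. If the densities are also bounded below and the oracle rate is a power of $n$ slower than $n^{-1/2}$, the two minimax risks agree up to a constant. We assume no smoothness, convexity or entropy condition. The proof computes neither risk. It compares the information in repeated responses at one covariate value with the information in single responses at many values.
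\end{abstract}

\section{Introduction}

A conditional density describes how a response $X$ depends on a covariate $Z$, and says nothing about how $Z$ is distributed. One would therefore like to estimate it without modelling that distribution. Li, Neykov and Balakrishnan \cite{LNB} showed that this can be done, at the minimax rate, for densities that are H\"older smooth in $x$ and total variation smooth in $z$. Their upper bound assumes nothing about the law of $Z$, and their lower bound holds even if that law is given. This paper asks whether the agreement of the two bounds comes from their smoothness class or is a general fact.

We observe $n$ i.i.d.\ copies of $(X,Z)$, with values in standard Borel spaces $\cX$ and $\cZ$. The covariate has law $P$, which we call the \emph{design}. Given $Z=z$, the response has density $f_z$ with respect to a fixed probability measure $\nu$, and $f$ belongs to a known class $\cF$ of jointly measurable conditional densities. As in \cite{LNB}, the loss of an estimated conditional density $\hat f$ is
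\begin{equation}\label{loss}
d_P(\hat f,f)=\int\!\!\int|\hat f_z(x)-f_z(x)|\,\nu(dx)\,P(dz).
\end{equation}
The minimax risks with known and with unknown design are
\[
R_n^{\kn}=\sup_P\,\inf_{\hat f}\,\sup_{f\in\cF}\E\,d_P(\hat f,f),\qquad
R_n^{\un}=\inf_{\hat f}\,\sup_P\,\sup_{f\in\cF}\E\,d_P(\hat f,f).
\]
Clearly $R_n^{\kn}\le R_n^{\un}$. The question is whether the reverse inequality holds at the level of rates.

The usual way to settle such a question is to express both risks through one complexity measure. For the loss \eqref{loss} no such measure is available for general classes. In particular, the $L_1$ geometry of $\cF$ does not determine the risk, even without covariates. The Bernoulli families with success probability in $[\frac12,\frac12+w]$ and in $[0,w]$ are isometric in $L_1$, yet for $w=n^{-1/2}$ their risks are of orders $n^{-1/2}$ and $n^{-3/4}$. We therefore have to compare two risks without knowing either.

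\subsection{Relevant Literature}

Minimax rates for particular smoothness classes are given by Efromovich \cite{Efr} for squared loss and in \cite{LNB} for the loss \eqref{loss}. The closest general result is due to Bilodeau, Foster and Roy \cite{BFR}. For bounded conditional densities whose empirical Hellinger entropy grows polynomially or logarithmically, they determine the Kullback--Leibler risk with unknown design up to logarithmic factors. Related results for regression are in \cite{RST}. Entropy also determines Hellinger or $L_2$ risks in density estimation \cite{YB,SN} and in regression with known design \cite{PN}. In all of these works the loss is comparable to the distance that governs testing, which is not true of \eqref{loss}.

For $L_1$ loss, the minimum distance method \cite{Yat,DL} gives general upper bounds, but the example above shows that bounds based on $L_1$ entropy need not be sharp. Lechner and Ben-David \cite{LB} prove that no dimension of the usual combinatorial kind characterizes learning in total variation. For finite response spaces, learnability of conditional distributions is studied in \cite{DT}.

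Knowing the design is the idealized form of having unlabeled data \cite{BLP,Gop}. In binary classification, VC theory shows that it does not improve the worst-case rate. It can help greatly for individual designs \cite{DKRZ,DP}, so the supremum over $P$ in $R_n^{\kn}$ cannot be dropped. To our knowledge, the comparison of the two risks for general conditional densities under the loss \eqref{loss} has not been made before.

We borrow several ideas. Leave-one-out prediction comes from \cite{HLW}. Lemma~\ref{pin} is a form of the pinning lemma \cite{Mon}. Lemma~\ref{hint} is an information-theoretic relative of the covering bound of \cite{ABCH}, proved by the game argument of \cite{MY}. The cancellation in Lemma~\ref{rep} is familiar from lower bounds for functionals \cite{RTLV}. Lemma~\ref{comp} adapts the tensorization of the ``less noisy'' order \cite{KM,PW} to channels for which that order fails. Our counterexample combines secret sharing \cite{Sha} with the device of encoding a distribution in a rare symbol \cite{BBKL}.

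\subsection{Summary of Results}

Define the minimax exponents
\[
a_{\kn}=\sup\{a\ge0:R_n^{\kn}=O(n^{-a})\},\qquad a_{\un}=\sup\{a\ge0:R_n^{\un}=O(n^{-a})\}.
\]
Section~\ref{sec:imp} shows that some assumption is needed. On countable spaces $a_{\un}\ge a_{\kn}/2$ always holds, and the factor $1/2$ cannot be improved.

Sections~\ref{sec:up} and~\ref{sec:rates} contain the main result. For every class of uniformly bounded conditional densities, subject only to a separability condition used for measurability,
\[
a_{\un}=a_{\kn}.
\]
If the densities are also bounded below and $R_n^{\kn}\asymp n^{-a}$ with $0<a<1/2$, then
\[
R_n^{\un}\asymp R_n^{\kn}.
\]
The underlying bound is nonasymptotic. It is attained by one estimator, which needs neither the rate nor the support of the design. Section~\ref{sec:ex} gives some consequences.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, $\|\cdot\|$ for the $L_1(\nu)$ norm, $H^2(p,q)=\int(\sqrt p-\sqrt q)^2$, and $I$ for mutual information. Logarithms are natural. We use the standard facts that $H$ is a metric, that $H^2$ is jointly convex and subadditive over products, and that
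\[
H^2(p,q)\le\|p-q\|,\qquad H^2(p,q)\le\KL(p\|q),\qquad\|p-q\|^2\le2\KL(p\|q).
\]
We also use the reverse bound \cite[Lemma 5]{BM}
\begin{equation}\label{bm}
\KL(p\|q)\le(2+\log\|p/q\|_\infty)\,H^2(p,q).
\end{equation}
A set is $\delta$-separated if its pairwise distances exceed $\delta$. Positive constants $c,C$ may change from line to line. They depend at most on the exponent $a$, unless we say otherwise.

\section{Impossibility}\label{sec:imp}

The class $\cF$ places no restriction on $P$, and the model is well specified. One might expect these two facts alone to make the design irrelevant. They do not.

\begin{theorem}[The design can matter]\label{thm:imp}\
\begin{itemize}
\item[i.] For every $0<a<1/48$ there is a class $\cF$, on countable spaces $\cX$ and $\cZ$, such that for all $n\ge1$
\[
R_n^{\kn}\le Cn^{-a}\qquad\text{and}\qquad R_n^{\un}\ge c\,n^{-a(1/2+24a)}.
\]
\item[ii.] If $\cZ$ is countable, every class satisfies $R_{8n^2}^{\un}\le C(R_n^{\kn}+e^{-n/2})$ with a universal constant $C$.
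\end{itemize}
\end{theorem}

\noindent{\bf Remarks:}
\begin{enumerate}
\item Letting $a\to0$ shows that $1/2$ is the best constant in $a_{\un}\ge a_{\kn}/2$.
\item The densities in part i are not uniformly bounded. The next section shows that this is unavoidable.
\end{enumerate}

\begin{proof}[Proof Sketch]
Each member of the class is built from a secret polynomial. One response at a covariate value reveals little about the polynomial, but two responses at the same value can reveal all of it. If the design is concentrated, such repeats occur. If it is diffuse, the design itself narrows the polynomial down to a short list. Without knowledge of the design, a diffuse one offers neither route. The full proof is in Section~\ref{pf:imp}.
\end{proof}

\section{Upper Bound}\label{sec:up}

\begin{definition}[Bounded classes]\label{def:b}
The class $\cF$ is \emph{bounded} if $f_z\le B$ for all $f\in\cF$ and $z\in\cZ$. It is \emph{two-sided bounded} if also $f_z\ge1/B$. We put
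\[
\kappa=\log(eB)\ \text{ in the two-sided case},\qquad\kappa=\log(eBn)\ \text{ otherwise}.
\]
The class is \emph{separable} if it has a countable subset that is dense in it for the distance $\max_{z\in T}\|f_z-g_z\|$, for every finite $T\subset\cZ$.
\end{definition}

We now define the estimator. A \emph{pool} is a vector $\mathbf z=(z_1,\dots,z_n)\in\cZ^n$. Its \emph{labels} are independent responses $X_i\sim f_{z_i}$. A \emph{leave-one-out rule} assigns to each $i$ a density $\hat f_i$ computed from all labels except $X_i$. Let
\[
\cL(\mathbf z)=\inf_{(\hat f_i)}\ \sup_{f\in\cF}\ \frac1n\sum_{i=1}^n\E\|\hat f_i-f_{z_i}\|.
\]
Randomized rules do no better, because the loss is convex. For each pool choose a rule whose worst-case risk is at most $\cL(\mathbf z)+e^{-n}$. Lemma~\ref{meas} shows that the choice can be made measurably.

To estimate $f_z$, insert $z$ at position $i$ among the first $n-1$ observed covariates, apply the $i$th component of the rule for the resulting pool, and average over $i\in[n]$. Call the result $\hat f_z$. The covariates are i.i.d., so convexity gives
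\begin{equation}\label{loo}
\E\,d_P(\hat f,f)\le\E\,\cL(Z_1,\dots,Z_n)+e^{-n}.
\end{equation}

For measurable $\cZ_0\subset\cZ$, let $R_t^{\kn}(\cZ_0)$ be defined like $R_t^{\kn}$, with the supremum restricted to designs supported on finite subsets of $\cZ_0$.

\begin{theorem}[Removing knowledge of the design]\label{thm:main}
Let $\cF$ be bounded and separable. Suppose that for some $a>0$ and $A\ge1$,
\begin{equation}\label{hyp}
R_t^{\kn}(\cZ_0)\le At^{-a}\qquad\text{for all }1\le t\le n.
\end{equation}
Then for every design $P$ with $P(\cZ_0)=1$ and every $f\in\cF$,
\[
\E\,d_P(\hat f,f)\le CA\Big(\frac{\kappa^2\ell}{n}\Big)^{a},\qquad
\ell=\begin{cases}1,&a<1/2,\\ \log^3(en),&a=1/2,\\ \log^4(en),&a>1/2.\end{cases}
\]
The constant $C$ depends only on $a$ when $a\le1/2$, and only on $(a,A)$ when $a>1/2$.
\end{theorem}

\noindent{\bf Remarks:}
\begin{enumerate}
\item The estimator depends only on $\cF$ and $n$. It therefore adapts to $a$, $A$ and $\cZ_0$.
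\item Nothing is assumed about the estimators behind \eqref{hyp}. They may use the design in any way, and need not be robust.
\item The measure $\nu$ may have heavy tails, so the response need not be compactly supported. The bound $B$ enters only through its logarithm.
\item The two obvious arguments lose a power of $n$. Taking a pool so large that repeats are unlikely gives the exponent $a/2$, as in Theorem~\ref{thm:imp}. For $a\le1/2$, converting \eqref{hyp} into an entropy bound (Lemma~\ref{pack}) and applying a minimum distance estimator gives $a/(1+a)$.
\end{enumerate}

\begin{proof}[Proof Sketch]
The uniform distribution on the pool is a known design, so \eqref{hyp} applies to it. However, an i.i.d.\ sample from that design visits many points more than once, and we have only one label per point. We cannot simulate the missing labels. Instead we fix a prior and proceed in three steps.

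First, we show that for any random variable $V$ generated from $f$, the sample with repeats carries at most $\Delta$ more information about $V$ than a somewhat larger sample of single labels. The excess $\Delta$ is governed by the \emph{fourth} power of a Hellinger error, and \eqref{hyp} bounds that error.

Second, we let $V$ be a Gaussian observation of a Hilbert space embedding of $f$. The comparison then says that single labels, together with $O(\Delta)$ nats of outside help, estimate $f$ at the known-design rate.

Third, further labels replace the help, at a cost of order $\sqrt{\Delta/n}$. The full proof is in Section~\ref{pf:main}.
\end{proof}

\section{Minimax Rates}\label{sec:rates}

Since $R_n^{\kn}$ is a lower bound for $R_n^{\un}$, Theorem~\ref{thm:main} identifies the minimax rate.

\begin{corollary}\label{cor}
Let $\cF$ be bounded and separable.
\begin{itemize}
\item[i.] The minimax exponents are equal: $a_{\un}=a_{\kn}$.
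\item[ii.] Suppose that $R_1^{\kn}>0$, and that for some $0<a<1/2$ and $C_0$ we have $R_t^{\kn}\le C_0(n/t)^aR_n^{\kn}$ whenever $t\le n$. Then
\[
R_n^{\kn}\le R_n^{\un}\le C\kappa^{2a}R_n^{\kn},
\]
where $C$ depends only on $a$, $C_0$ and $R_1^{\kn}$. In particular $R_n^{\un}\asymp R_n^{\kn}$ if $\cF$ is two-sided bounded.
\end{itemize}
\end{corollary}

\begin{proof}
For part i, apply Theorem~\ref{thm:main} with $\cZ_0=\cZ$ and any $0<a<a_{\kn}$. For part ii, take $A=\max(1,C_0n^aR_n^{\kn})$ and note that $C_0n^aR_n^{\kn}\ge R_1^{\kn}$.
\end{proof}

The condition in part ii holds whenever $R_n^{\kn}\asymp n^{-a_0}\log^{b_0}(en)$ with $0<a_0<1/2$.

\section{Examples}\label{sec:ex}

\paragraph{Reduction to ordinary density estimation.}
Fix a finitely supported $P$. Let $M_t(P)$ be the $L_1$ minimax risk for estimating the joint density $(x,z)\mapsto f_z(x)$ with respect to $\nu\otimes P$. Normalizing a joint estimate at each $z$ moves it by the $L_1$ distance between its $Z$-marginal and $P$, which is at most its error. So the conditional risk under $P$ lies between $M_t(P)$ and $2M_t(P)$. Hence, in the sense of Corollary~\ref{cor}, conditional density estimation over a bounded class is exactly as hard as the hardest of these unconditional problems. Any method for them can be used to verify \eqref{hyp}.

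\paragraph{Unlabeled data.}
With any number of additional unlabeled covariates, the minimax risk lies between $R_n^{\kn}$ and $R_n^{\un}$. Unlabeled data therefore cannot change the minimax exponent of a bounded class. They give no more than a constant factor in the two-sided case of Corollary~\ref{cor}(ii).

\paragraph{Total variation smoothness.}
Consider the class of \cite{LNB}, which is $\beta$-H\"older in $x\in[0,1]^{d_X}$ and $\gamma$-smooth in $z$ in total variation. Suppose that $\cZ_0$ can be covered by $O(r^{-d_0})$ balls of radius $r$. Under any design on $\cZ_0$, the class has $d_P$-entropy $O(\delta^{-s})$ with $s=d_X/\beta+d_0/\gamma$. So \eqref{hyp} holds with $a=1/(2+s)$ by \cite{Yat}, and $\hat f$ attains this exponent for all such $\cZ_0$ at once. For $d_0=d_Z$ this is the rate of \cite{LNB}, which their explicit estimator attains without a logarithmic factor.

\section{Proofs}

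\subsection{Proof of Theorem~\ref{thm:main}}\label{pf:main}

By \eqref{loo} it suffices to bound $\cL(\mathbf z)$ for a fixed pool in $\cZ_0^n$. Write $f_i=f_{z_i}$. For a distribution $Q$ on $[n]$ let $d_Q(f,g)=\sum_iQ(i)\|f_i-g_i\|$, and write $d$ when $Q$ is uniform. By \eqref{hyp}, for every $Q$ and $t\le n$, the minimax $d_Q$-risk from $t$ independent draws of $i\sim Q$, each with a fresh label, is at most $At^{-a}$. Put
\[
b=\min(a,\tfrac12),\qquad\epsilon=8An^{-b},\qquad
\ell_0=\begin{cases}1,&b<1/2,\\ \log^3(en),&b=1/2.\end{cases}
\]
Note that $n\epsilon^2\ge1$.

By Lemma~\ref{minimax} we may work with priors. Let $f$ be random, with finite range $\cG\subset\cF$. Let $\tau_1,\dots,\tau_n$ be uniform on $[0,1]$ and independent of everything else. The observation $D_p^i$ consists of $\tau_i$ and, if $\tau_i\le p$, the label $X_i$. Write $D_p=(D_p^i)_{i\in[n]}$ and $D_p^{-i}=(D_p^j)_{j\ne i}$. A \emph{hint} is a random variable that is conditionally independent of all observations given $f$.

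For any observation $O$, let $f'$ be a conditionally independent copy of $f$ given $O$, and set
\[
\Gamma_i(O)=\E\|f_i-f_i'\|,\qquad\Gamma(O)=\frac1n\sum_i\Gamma_i(O).
\]
For every $O$-measurable density $g$, Jensen's inequality and the triangle inequality give
\begin{equation}\label{gini}
\E\big\|f_i-\E[f_i\mid O]\big\|\le\Gamma_i(O)\le2\,\E\|f_i-g\|.
\end{equation}
Send a density $u$ to the indicator $\phi(u)$ of $\{(x,y):0\le y\le u(x)\}$ in $L_2(\nu\otimes\mathrm{Leb})$. Then $|\phi(u)-\phi(v)|^2=\|u-v\|$, so
\begin{equation}\label{mmse}
\Gamma_i(O)=2\,\E\big|\phi(f_i)-\E[\phi(f_i)\mid O]\big|^2.
\end{equation}
In particular $\Gamma_i$ decreases when more is observed.

Finally, if $g$ is a mixture of densities $f_i$ with $f\in\cF$, put $\tilde g=g$ in the two-sided case and $\tilde g=(1-\frac1n)g+\frac1n$ otherwise. Then $\|g-\tilde g\|\le2/n$, and $f_i\le e^{2\kappa}\tilde g$ for all $f\in\cF$. By \eqref{bm}, every mixture $M$ of products $f_i^{\otimes K}$ satisfies
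\begin{equation}\label{klh}
\KL(M\|\tilde g^{\otimes K})\le4K\kappa\,H^2(M,\tilde g^{\otimes K}).
\end{equation}

\subsubsection{A fourth-moment bound from single labels}

\begin{lemma}\label{pin}
For every hint $V$ and $0\le p_1<p_2\le1$,
\[
\int_{p_1}^{p_2}\sum_iI(V;X_i\mid D_p^{-i})\,dp\le I(V;f\mid D_{p_1}).
\]
Moreover $I(V;X_i\mid D_p^{-i})=\E\KL\big(\E[f_i\mid V,D_p^{-i}]\,\big\|\,\E[f_i\mid D_p^{-i}]\big)$.
\end{lemma}

\begin{proof}
By the chain rule, $I(V;D_{q_1}^1,\dots,D_{q_n}^n)$ is affine in each $q_i$. Its slope is the information between $V$ and $X_i$ given the other observations. Differentiating along the diagonal shows that the integral equals $I(V;D_{p_2}\mid D_{p_1})$. This is at most $I(V;f\mid D_{p_1})$ by data processing. The last identity holds because $X_i$ has density $f_i$ given $(f,V,D_p^{-i})$.
\end{proof}

\begin{lemma}\label{pack}
Let $Q$ be a distribution on $[n]$. If $1\le m\le n$ and $Am^{-a}\le\delta/8$, then a $\delta$-separated subset of $(\cF,d_Q)$ has at most $\exp\{C\kappa(1+\sum_{1\le t<m}At^{-b})\}$ elements. For $\epsilon\le\delta\le2$ it has at most $e^{\mathcal E(\delta)}$ elements, where
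\[
\mathcal E(\delta)=C\kappa n\delta(\epsilon/\delta)^{1/b}\ge1.
\]
\end{lemma}

\begin{proof}
Put the uniform prior on $M$ separated points, and let $O_1,\dots,O_m$ be draws under the design $Q$. A nearly minimax estimator, rounded to the nearest of these points, errs with probability at most $1/3$. Fano's inequality gives $I(f;O_1,\dots,O_m)\ge\frac23\log M-\log2$.

Let $g_t$ be the posterior mean after $t$ draws. By \eqref{gini}, $\E\,d_Q(f,g_t)\le2At^{-b}$ for $t\ge1$. The chain rule and \eqref{klh} give
\[
I(f;O_1,\dots,O_m)\le\sum_{t=0}^{m-1}\sum_iQ(i)\,\E\KL(f_i\|\tilde g_{t,i})
\le4\kappa\sum_{t=0}^{m-1}\Big(\E\,d_Q(f,g_t)+\frac2n\Big).
\]
This proves the first claim. For the second, take $m=\lceil(8A/\delta)^{1/b}\rceil=\lceil n(\epsilon/\delta)^{1/b}\rceil\le n$. Both $1$ and $\sum_{1\le t<m}At^{-b}\le2A(m-1)^{1-b}$ are at most $\delta(8A/\delta)^{1/b}$.
\end{proof}

The next lemma turns control of the average error under every design into control at almost every point of the pool.

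\begin{lemma}\label{hint}
Let $\mathcal E\ge1$ and $0<\rho\le1/2$. Suppose that for every $Q$, each $\delta$-separated subset of $(\cG,d_Q)$ has at most $e^{\mathcal E}$ elements. Then there are a hint $V$ and numbers $e_1,\dots,e_n$ such that
\[
I(V;f)\le C\mathcal E\log^2(1/\rho),\qquad\frac1n\sum_ie_i\le4\rho,
\]
and $\PP(\|f_i-f_i'\|>512\delta)\le e_i$ whenever $(f',V)$ has the same law as $(f,V)$.
\end{lemma}

\begin{proof}
Let $m=\lceil C\mathcal E\rceil$ with $C$ large. For $S\in[n]^m$, let $d_S$ be the distance under the empirical distribution of $S$, and fix a maximal $\delta$-separated set $\mathcal N_S\subset\cG$ for it. Fix a value of $f$, and choose $g^S\in\mathcal N_S$ with $d_S(f,g^S)\le\delta$. Call $i$ \emph{bad} for $g$ if $\|f_i-g_i\|>256\delta$. We claim that for every $Q$ and $S\sim Q^{\otimes m}$,
\begin{equation}\label{weak}
\E\,Q\{i:i\text{ is bad for }g^S\}\le1/4.
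\end{equation}

Suppose that the bad set of $g^S$ has $Q$-mass above $1/8$. Then, with probability at least $1/2$, an independent sample $S'\sim Q^{\otimes m}$ contains at least $m/16$ bad points. Take a $\delta$-net of size at most $e^{\mathcal E}$ for the empirical distribution of the combined sample, and let $g^*$ be the net point nearest to $g^S$. The sum of $\|g_i^S-g_i^*\|$ over both samples is at most $2m\delta$. So the inequality $\|f_i-g_i^*\|>128\delta$ holds for at most $3m/128$ points of $S$, and for at least $6m/128$ points of $S'$.

Now swap corresponding entries of $S$ and $S'$ at random, which leaves the net unchanged. By Hoeffding's inequality, such an imbalance has probability at most $e^{-cm}$ for each net point. Hence the bad mass exceeds $1/8$ with probability at most $2e^{\mathcal E-cm}\le1/8$. This proves \eqref{weak}.

Consider the following bilinear game. One player chooses $Q$ with $\max_iQ(i)\le1/(\rho n)$. The other chooses a law $\mu$ on $[n]^m$ with $\max_S\mu(S)\le(\rho n)^{-m}$. The payoff is $\sum_iQ(i)\,\mu\{S:i\text{ is bad for }g^S\}$. By \eqref{weak}, the reply $\mu=Q^{\otimes m}$ holds the payoff to $1/4$. By the minimax theorem, one law $\mu_f$ does so against every admissible $Q$. It follows that fewer than $\rho n$ indices are bad with $\mu_f$-probability above $1/4$. Otherwise the uniform distribution on those indices would be admissible.

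Given $f$, let $V$ consist of $J=\lceil8\log(1/\rho)\rceil$ independent pairs $(S,g^S)$ with $S\sim\mu_f$. Compare each pair with a uniform $S$ and a uniform element of $\mathcal N_S$. This gives $I(V;f)\le J(m\log(1/\rho)+\mathcal E)$.

Let $e_i/2$ be the probability that $i$ is bad for at least half of the $J$ functions. By Hoeffding's inequality, the average of $e_i/2$ is at most $\rho+e^{-J/8}\le2\rho$. If this event occurs neither for $f$ nor for $f'$, some function in the list is within $256\delta$ of both at $i$.
\end{proof}

\begin{lemma}\label{four}
For $0<\alpha\le1/2$ there is $p\le\alpha/2$ such that $g_i=\E[f_i\mid D_p^{-i}]$ satisfies
\[
\sum_i\E H^4(f_i,g_i)\le C\kappa\ell_0n\epsilon^2/\alpha.
\]
\end{lemma}

\begin{proof}
We may assume $\epsilon\le2$. Let $j$ range over the integers $j\ge0$ with $\delta_j=2^j\epsilon\le2$, and put $w_j=512\delta_j$. Apply Lemma~\ref{hint} with $\delta=\delta_j$, $\mathcal E=\mathcal E(\delta_j)$ and $\rho=8^{-j}/2$. We obtain hints $V_j$, which we take conditionally independent given $f$, and numbers $e_{j,i}$. Let $\bar V_j=(V_l)_{l\ge j}$. Then $I(\bar V_j;f)\le\sum_{l\ge j}I(V_l;f)$, and so
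\[
\sum_jw_jI(\bar V_j;f)\le2\sum_lw_lI(V_l;f)
\le C\kappa n\epsilon^2\sum_l(l+1)^22^{l(2-1/b)}\le C\kappa\ell_0n\epsilon^2.
\]
Put $g_{ij}=\E[f_i\mid\bar V_j,D_p^{-i}]$. By Lemma~\ref{pin} on $[0,\alpha/2]$, there is a $p$ for which
\begin{equation}\label{f1}
\sum_jw_j\sum_i\E H^2(g_{ij},g_i)\le C\kappa\ell_0n\epsilon^2/\alpha.
\end{equation}

Let $\zeta_{ij}=(\|f_i-g_{ij}\|-w_j)_+$, and let $f'$ be a conditionally independent copy of $f$ given $(\bar V_j,D_p^{-i})$. Then $(f',V_l)$ has the law of $(f,V_l)$ for each $l\ge j$. Jensen's inequality gives
\[
\E\zeta_{ij}\le\E(\|f_i-f_i'\|-w_j)_+\le\sum_{l\ge j}w_l\,\PP(\|f_i-f_i'\|>w_l)\le\sum_{l\ge j}w_le_{l,i}.
\]
Therefore $\sum_i\E\zeta_{ij}\le Cn\epsilon4^{-j}$, and
\begin{equation}\label{f2}
\sum_jw_j\sum_i\E\zeta_{ij}\le Cn\epsilon^2.
\end{equation}

Finally let $h=H^2(f_i,g_i)\le2$. For every $j$ we have $h\le2w_j+2\zeta_{ij}+2H^2(g_{ij},g_i)$. If $4w_j<h\le8w_j$, this implies $h^2\le32w_j\{\zeta_{ij}+H^2(g_{ij},g_i)\}$. Hence in all cases
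\[
h^2\le16w_0^2+32\sum_jw_j\{\zeta_{ij}+H^2(g_{ij},g_i)\}.
\]
Take expectations, sum over $i$, and use \eqref{f1} and \eqref{f2}.
\end{proof}

\subsubsection{The information in repeated labels}

\begin{lemma}\label{rep}
Let $u$ be a random density with finite range and mean $\bar u$, and let $K\ge2$. Then
\begin{equation}\label{mix}
H^2(\E u^{\otimes K},\bar u^{\otimes K})\le C^K\,\E H^4(u,\bar u).
\end{equation}
Suppose also that $u$ takes values in $\{f_i:f\in\cF\}$, and that $\xi_1,\dots,\xi_K$ are i.i.d.\ from $u$ given $(u,V)$. Then for every fixed density $g$,
\begin{equation}\label{repinfo}
I(V;\xi_1,\dots,\xi_K)\le C^K\kappa\big\{I(V;\xi_1)+\E H^4(u,g)+1/n\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $m=(u+\bar u)/2$, and let $v$ be either $u$ or $m$. Telescope twice. The terms with a single factor $v-\bar u$ have mean zero, so
\[
\E v^{\otimes K}-\bar u^{\otimes K}
=\sum_{r<s}\E\big[v^{\otimes(r-1)}\otimes(v-\bar u)\otimes\bar u^{\otimes(s-r-1)}\otimes(v-\bar u)\otimes\bar u^{\otimes(K-s)}\big].
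\]
Put $\psi=|u-\bar u|/m$, with $0/0=0$, and $\Psi(x)=\sum_{r<s}\psi(x_r)\psi(x_s)$. Since $v\le2m$ and $\bar u\le2m$, the left side is at most $2^K\E[m^{\otimes K}\Psi]$ in absolute value. So both $\E u^{\otimes K}$ and $\bar u^{\otimes K}$ differ from $M=\E m^{\otimes K}$ by at most $2^{K+1}\E[m^{\otimes K}\Psi]$ pointwise. By Cauchy--Schwarz,
\[
\int\frac{(\E[m^{\otimes K}\Psi])^2}{M}\le\E\int m^{\otimes K}\Psi^2
\le K^4\,\E\Big(\int m\psi^2\Big)^2\le16K^4\,\E H^4(u,\bar u).
\]
The bound $H^2\le\chi^2$ and the triangle inequality through $M$ now give \eqref{mix}.

For \eqref{repinfo}, let $u_V=\E[u\mid V]$ and $M_V=\E[u^{\otimes K}\mid V]$. Mutual information is at most the mean divergence of $M_V$ from any fixed law. Take this law to be the $K$-fold product of the smoothed version of $\bar u$. Then \eqref{klh} gives
\[
I(V;\xi_1,\dots,\xi_K)\le12K\kappa\,\E\big\{H^2(M_V,u_V^{\otimes K})+KH^2(u_V,\bar u)+2K/n\big\}.
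\]
We have $\E H^2(u_V,\bar u)\le I(V;\xi_1)$. By \eqref{mix}, applied conditionally on $V$, the first term has mean at most $C^K\E H^4(u,u_V)$. Finally, convexity gives $H^2(u,u_V)\le2H^2(u,g)+2\,\E[H^2(u,g)\mid V]$, and hence $\E H^4(u,u_V)\le16\,\E H^4(u,g)$.
\end{proof}

Fix an integer $n_0\ge1$ and put $\lambda=2n_0/n$. Let $Y_i$ consist of a Poisson$(\lambda)$ number of fresh labels at $i$, independently over $i$, and let $Y=(Y_i)_{i\in[n]}$. Thus $Y$ is a sample of Poisson$(2n_0)$ size from the uniform design. We do not observe it. The next lemma says that single labels are nearly as informative.

\begin{lemma}\label{comp}
Let $0<\alpha\le1/2$ and $n_0\le c\alpha n/\kappa$. Then every hint $V$ satisfies
\[
I(V;Y)\le I(V;D_\alpha)+\Delta,\qquad\text{where }\Delta=Cn_0\kappa^2\ell_0\epsilon^2/\alpha.
\]
\end{lemma}

\begin{proof}
Start from the observation $(D_{\alpha/2},Y)$. For $i=1,\dots,n$ in turn, replace its $i$th component $(D_{\alpha/2}^i,Y_i)$ by $D_\alpha^i$. Let $O$ denote the other components at step $i$. It determines $D_p^{-i}$ for all $p\le\alpha/2$. So the density $g_i$ of Lemma~\ref{four} is $O$-measurable.

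Let $I_K$ be the information between $V$ and $K$ fresh labels at $i$, given $O$. The new component carries conditional information $\alpha I_1$. The old one carries $\sum_K\PP(N=K)I_K$, where $N$ is the sum of independent Bernoulli$(\alpha/2)$ and Poisson$(\lambda)$ variables. We have
\[
\PP(N=1)\le\frac\alpha2+\lambda,\qquad
\sum_{K\ge2}\PP(N=K)\,C^K\le\sum_{l\ge1}\frac{\lambda^l}{l!}\,C^{l+1}\le C'\lambda.
\]
Apply \eqref{repinfo} conditionally on $O$, with $g=g_i$. The old information is then at most
\[
(\alpha/2+C\lambda\kappa)I_1+C\lambda\kappa\big\{\E H^4(f_i,g_i)+1/n\big\}.
\]
The coefficient of $I_1$ is at most $\alpha$, by the condition on $n_0$. So step $i$ loses at most $C\lambda\kappa\{\E H^4(f_i,g_i)+1/n\}$ of information about $V$. Sum over $i$, and use Lemma~\ref{four} and $n\epsilon^2\ge1$.
\end{proof}

\begin{proposition}\label{key}
Under the conditions of Lemma~\ref{comp}, put $\eta=An_0^{-a}+2e^{-n_0/4}$. There is a hint $U$ such that
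\[
I(U;f\mid D_\alpha)\le2\Delta\qquad\text{and}\qquad\Gamma(U,D_\alpha)\le4\eta.
\]
\end{proposition}

\begin{proof}
The sample $Y$ has fewer than $n_0$ points with probability at most $e^{-n_0/4}$. So \eqref{hyp} and \eqref{gini} give $\Gamma(Y)\le2\eta$.

Let $\Phi=n^{-1/2}(\phi(f_i))_{i\in[n]}$. It takes values in a finite-dimensional Euclidean space, because $\cG$ is finite. For $s>0$ let $U_s=\sqrt s\,\Phi+G$, where $G$ is an independent standard Gaussian vector in that space. The identity of Guo, Shamai and Verd\'u \cite{GSV} states that $I(\Phi;U_s)=\frac12\int_0^s\E|\Phi-\E[\Phi\mid U_r]|^2\,dr$, and the integrand is nonincreasing in $r$. Apply it conditionally on $O=Y$ or $O=D_\alpha$, and use \eqref{mmse}. This gives
\begin{equation}\label{immse}
\frac s4\,\Gamma(U_s,O)\le I(U_s;f\mid O)\le\frac s4\,\Gamma(O).
\end{equation}
Since $U_s$ is a hint, $I(U_s;f\mid O)=I(U_s;f)-I(U_s;O)$. Lemma~\ref{comp} therefore yields
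\[
I(U_s;f\mid D_\alpha)\le I(U_s;f\mid Y)+\Delta\le s\eta/2+\Delta.
\]
Take $s=2\Delta/\eta$ and $U=U_s$. The second claim follows from the left inequality in \eqref{immse}.
\end{proof}

\subsubsection{Completion of the proof when $a\le1/2$}

Take $\alpha=1/2$ and $n_0=\lfloor cn/(\kappa^2\ell_0)\rfloor$, with $c$ so small that Proposition~\ref{key} applies and $\Delta\le n\epsilon^2$. If $n_0=0$, the theorem follows from the trivial bound $\cL\le2$. Otherwise, Lemma~\ref{pin} gives $p\in[1/2,1]$ with $\sum_iI(U;X_i\mid D_p^{-i})\le4\Delta$. Put
\[
\hat f_i=\E[f_i\mid D_p^{-i}],\qquad\hat f_i^U=\E[f_i\mid U,D_p^{-i}].
\]
Pinsker's inequality gives $\frac1n\sum_i\E\|\hat f_i^U-\hat f_i\|\le\sqrt{8\Delta/n}\le3\epsilon$. Also
\[
\E\|f_i-\hat f_i^U\|\le\Gamma_i(U,D_p^{-i})\le\Gamma_i(U,D_{1/2}^{-i})\le2\,\Gamma_i(U,D_{1/2}).
\]
The last step holds because the event $\tau_i>1/2$ has probability $1/2$ and is independent of $(f,U,D_{1/2}^{-i})$.

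Thus $(\hat f_i)$ is a randomized leave-one-out rule with Bayes risk at most $8\eta+3\epsilon\le CA(\kappa^2\ell_0/n)^a$. The prior was arbitrary, so Lemma~\ref{minimax} gives the same bound for $\cL(\mathbf z)$. \qed

\subsubsection{Completion of the proof when $a>1/2$}

Here the term $\sqrt{\Delta/n}$ is too large. However, $\Delta$ can be made a small constant, and then the hint can be discarded with constant probability of success. The following lemma amplifies that probability. It does not use boundedness. For $T\subset[n]$, let $d_T$ be the distance under the uniform distribution on $T$.

\begin{lemma}\label{amp}
Let $m\ge1$ and $J=\lfloor n/(2m)\rfloor$. Suppose that for each $T\subset[n]$ with $|T|\ge n/2$ there is a randomized rule that sees the labels of a uniformly random $m$-subset of $T$ and satisfies $\PP(d_T(\hat f,f)>r)\le1/4$ for all $f\in\cF$. Then $\cL(\mathbf z)\le6r+2e^{-J/8}$.
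\end{lemma}

\begin{proof}
Assume $J\ge1$, since otherwise the bound is trivial. Run the rule $J$ times, each time on the set of indices whose labels have not yet been read. The final unread set $T_*$ is uniformly random of size $n-Jm\ge n/2$. Each run fails with conditional probability at most $1/4$. So with probability at least $1-e^{-J/8}$, more than half of the outputs are within $2r$ of $f$ in $d_{T_*}$.

Select an output that is within $4r$ of more than half of the outputs, or any output if there is none. On the event above it is within $6r$ of $f$. Hence
\[
\frac1n\sum_i\E\big[\|\hat f_i-f_i\|\ \big|\ i\in T_*\big]=\E\,d_{T_*}(\hat f,f)\le6r+2e^{-J/8}.
\]
The procedure conditioned on $i\in T_*$ never reads $X_i$, so it defines a leave-one-out rule.
\end{proof}

Constants may now depend on $(a,A)$. Put
\[
\alpha=\frac1{176\,a\log(en)},\qquad n_0=\Big\lfloor\frac{cn}{\kappa^2\log^4(en)}\Big\rfloor.
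\]
Again we may assume $n_0\ge1$, and then $\alpha n\ge1$ if $c$ is small. Apply Proposition~\ref{key} to a sub-pool $T$ with $|T|\ge n/2$. For this sub-pool $b=1/2$ and $\epsilon^2\le128A^2/n$. So for small $c$ the proposition applies and gives $\Delta\le10^{-3}$.

Let $f'$ be a conditionally independent copy of $f$ given $(U,D_\alpha)$, and $f''$ one given $D_\alpha$. The divergence of the law of $(f,f',D_\alpha)$ from that of $(f,f'',D_\alpha)$ is $I(f;f'\mid D_\alpha)$, which is at most $I(f;U\mid D_\alpha)\le2\Delta$. Markov's and Pinsker's inequalities give
\[
\PP(d_T(f,f'')>100\eta)\le0.04+\sqrt\Delta\le0.1.
\]
By Lemma~\ref{pack} with $m=n_0$, the class $\cF$ has a finite $8\eta$-net in $d_T$. Round $f''$ to this net. The result is a rule based on $D_\alpha$ whose error exceeds $108\eta$ with prior probability at most $0.1$. By Lemma~\ref{minimax}, some rule has this property for every $f\in\cF$.

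With probability at least $0.9$, the observation $D_\alpha$ contains at most $m=\lceil10\alpha n\rceil$ labels. In that case it can be generated from the labels of a uniformly random $m$-subset of $T$. So Lemma~\ref{amp} applies with $r=108\eta$ and $J\ge1/(22\alpha)-1$. We conclude that
\[
\cL(\mathbf z)\le C(\eta+n^{-a})\le C\big(\kappa^2\log^4(en)/n\big)^a.
\]
\qed

\subsection{Proof of Theorem~\ref{thm:imp}}\label{pf:imp}

\paragraph{Part ii.}
Take a pool of size $8n^2$, a sub-pool $T$ with $|T|\ge4n^2$, and $r_0=R_n^{\kn}+e^{-n/2}$. Some estimator has risk at most $r_0$ from $n$ draws under the uniform design on $T$. The drawn indices are distinct with probability at least $7/8$. Conditionally on this event they form a uniformly random $n$-subset in random order, and the error exceeds $8r_0$ with probability at most $1/7$. Lemma~\ref{amp} applies with $m=n$, $J=4n$ and $r=8r_0$. There are only countably many pools, so no question of measurability arises, and \eqref{loo} finishes the proof.

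\paragraph{Part i: the class.}
For each integer $k\ge2$ choose a prime $q\in(4k^2,8k^2]$. Let $\mathcal H_k$ be the additive group of polynomials of degree less than $2k$ over $\mathbb F_q=\{0,\dots,q-1\}$. Put
\[
t_k=k^{1/2+24a}\le k,\qquad\sigma=t_k^{-a}/4,\qquad\omega=k^{-8a}/4\le\sigma.
\]
Let $\cZ=\{0,1,2,\dots\}^2$. For $h\in\mathcal H_k$ let $S_h=\{(u,h(u)):1\le u\le2k^2\}$. Two such sets with the same $k$ share fewer than $2k$ points.

The $k$th response alphabet is the disjoint union of a symbol $*$, the field $\mathbb F_q$, and $\{0,1\}\times\mathcal H_k$. Let $\cX$ be the disjoint union of these alphabets, and let $\nu$ be any probability measure with full support on $\cX$.

A member of $\cF$ is specified by $k$, a polynomial $h\in\mathcal H_k$, and arbitrary masks $m_z\in\mathcal H_k$ for $z\in S_h$. Off $S_h$ the response is $*$. At $z=(u,h(u))\in S_h$ it has law
\[
(1-\sigma-\omega)\,\delta_*+\sigma\,\delta_{h(-u)}+\frac\omega2\,\delta_{(0,m_z)}+\frac\omega2\,\delta_{(1,m_z+h)}.
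\]
Any single response reveals $k$.

\paragraph{Part i: unknown design.}
Let $k=n+1$. Draw $h$ and the masks independently and uniformly, and let $P$ be uniform on $S_h$. Let $u_1,\dots,u_k$ be the first coordinates of the $n$ sample covariates and of a test covariate. They are distinct with probability at least $3/4$.

On this event the $2k$ values $h(\pm u_j)$ are independent and uniform. The masked symbols are independent of $h$, since each mask is used at most once. So $h(-u_k)$ is uniform given the sample and the test covariate, and any estimator gives it expected mass at most $1/q$. Therefore
\[
R_n^{\un}\ge\tfrac34(\sigma-1/q)\ge\tfrac38\sigma\ge c\,n^{-a(1/2+24a)}.
\]

\paragraph{Part i: known design.}
Fix $P$ and a sample size $t$. If $t<t_k$, output $\delta_*$ everywhere. The error is at most $2(\sigma+\omega)\le t^{-a}$.

If $t\ge k^8$, use the empirical response distribution at each of the at most $16k^4$ points of $[2k^2]\times\mathbb F_q$, and $\delta_*$ elsewhere. Each response law has at most four atoms, so the risk is at most $Ck^2/\sqrt t\le Ct^{-a}$.

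Now let $t_k\le t<k^8$. It suffices to achieve risk $C\omega$. For $h'\in\mathcal H_k$, let $g^{h'}$ be the conditional law built from $h'$ with the mass $\omega$ moved to $*$. Then $d_P(g^h,f)\le2\omega$. Call $z$ \emph{light} if $P(\{z\})<\omega^2/(4k)$, and \emph{heavy} otherwise. We form the following candidates.
\begin{itemize}
\item The constant $\delta_*$.
\item Every $g^{h'}$ for which the light points of $S_{h'}$ have mass at least $\omega$. The light parts of two such sets overlap in mass at most $\omega^2/2$. By Bonferroni's inequality there are fewer than $\lceil2/\omega\rceil$ of them.
\item The function $g^h$ itself, if the first half of the sample contains both $(0,m_z)$ and $(1,m_z+h)$ at the same $z$. Their difference reveals $h$.
\end{itemize}

If $P(S_h)\le2\omega$, the first candidate is within $2\omega$ of $f$. If the light part of $S_h$ has mass at least $\omega$, then $g^h$ is a candidate of the second kind. Otherwise the heavy part of $S_h$ has mass at least $\omega$.

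In this last case, compare the first half of the sample with a sample of Poisson$(t/4)$ size, which is no larger except with probability $Ce^{-ct}$. In the Poisson sample, the two masked symbols at $z$ have independent Poisson counts with mean $s_z=t\omega P(\{z\})/8$. The probability that no heavy point of $S_h$ shows both is
\[
\prod_z\big\{1-(1-e^{-s_z})^2\big\}\le\exp\Big\{-c\sum_z\min(s_z,s_z^2)\Big\}
\le\exp\big\{-c\min(t\omega^2,\ t^2\omega^5/k)\big\}\le e^{-c/\omega}.
\]
So in all cases the best candidate has expected error at most $C\omega$.

Among $M$ fixed candidates, the minimum distance estimate from $t'$ observations has expected $L_1$ error at most three times the smallest error plus $C\sqrt{\log(2M)/t'}$ \cite{Yat,DL}. Apply it to the joint laws, using the second half of the sample. Since $M\le C/\omega$ and $t\ge(4\omega)^{-3}$, the risk is at most $C\omega$. \qed

\section{Discussion}

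For bounded conditional densities, knowing the covariate distribution has no effect on the minimax exponent. In the main nonparametric range, and with densities bounded below, it changes the risk by at most a constant. Without boundedness it can be worth nearly a factor of two in the exponent.

Several questions remain. We do not know whether the logarithms in Theorem~\ref{thm:main} are needed when $a\ge1/2$ or when densities may vanish. Our hypothesis concerns all sample sizes up to $n$, and it would be interesting to know what follows from a bound at a single sample size. The estimator solves a minimax problem for each pool, and we make no claim about its computational cost. Finally, our proof uses the embedding \eqref{mmse} and Pinsker's inequality, so it does not cover the $L_p$ losses proposed in \cite{LNB}.

\appendix
\section{Additional Technical Results}

\begin{lemma}\label{minimax}
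Let $\cF$ be bounded, and fix a pool. Consider either (i) leave-one-out rules taking values in densities bounded by $B$, with the risk that defines $\cL$, or (ii) randomized rules based on $D_\alpha$, with finitely many decisions and a bounded loss. In both cases the minimax risk is attained, and it equals the supremum of the Bayes risks over finitely supported priors.
\end{lemma}

\begin{proof}
Fan's theorem \cite{Fan} permits the exchange of minimum and supremum for a function that is convex and lower semicontinuous on a compact convex set in one argument, and concave in the other. The average risk is linear in the prior.

In case (i), a rule is an $n$-tuple of functions in $L_\infty(\nu^{\otimes n})$ with values in $[0,B]$, the $i$th of which integrates to one in its $i$th argument. These tuples form a weak$^*$ compact convex set. Writing the absolute value as a supremum over multipliers bounded by one shows that the risk is a supremum of weak$^*$ continuous affine functions.

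In case (ii), the laws of $D_\alpha$ have a common dominating probability measure. The vectors of decision probabilities form a weak$^*$ compact convex set in the corresponding $L_\infty$ space, and the risk is affine and weak$^*$ continuous on it.
\end{proof}

\begin{lemma}\label{meas}
Let $\cF$ be bounded and separable. Then $\cL$ is measurable, and a rule with worst-case risk at most $\cL(\mathbf z)+e^{-n}$ can be chosen measurably in $\mathbf z$.
\end{lemma}

\begin{proof}
Fix a countable dense set of densities in $L_1(\nu)$, and a countable algebra that generates the $\sigma$-field of $\cX^{n-1}$. Enumerate the rules whose components take finitely many values from the first set, on sets from the algebra. Every rule can be approximated in $L_1(\nu^{\otimes n})$ by these. All likelihoods are at most $B^n$, so the risks are approximated uniformly over $\cF$. Hence $\cL=\inf_j\cL_j$, where $\cL_j(\mathbf z)$ is the worst-case risk of the $j$th rule.

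The risk of a fixed rule is measurable in $\mathbf z$ and continuous in $(f_{z_1},\dots,f_{z_n})$. By separability, $\cL_j$ is a countable supremum of measurable functions. Choose the first $j$ with $\cL_j(\mathbf z)\le\cL(\mathbf z)+e^{-n}$.
\end{proof}

\end{document}
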